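\documentclass[aps,prc,reprint,onecolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exotic hybrid spectroscopy from the twist-two fields of soft-wall holography}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holographic calculations of the exotic $1^{-+}$ hybrid, including the one in the graviton soft-wall (GSW) model, give its current an independent Proca field. In QCD this current is the divergence of the operator that creates the $a_2$. We therefore describe the hybrid as the spin-one mode of the bulk field of the $a_2$, and we extend the construction to any spin. For a constant anomalous dimension the model is solved exactly: each meson of spin $J\ge2$ has an exotic partner of spin $J-1$ whose squared mass is larger by $4k^2$, where $k$ is the dilaton scale. The GSW value of $k$ and the tensor meson masses give 1653, 1976 and 1816 MeV for the $\pi_1(1600)$, $\pi_1(2015)$ and $\eta_1(1855)$, with no hybrid input. The original GSW values are 2149, 2647 and 2449 MeV. We also predict $2^{+-}$ and $3^{-+}$ states, recover the normalization of the perturbative hybrid correlator, bound the effect of a running anomalous dimension, and obtain the lightest charmonium and bottomonium exotics.
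\end{abstract}

\maketitle

\section{Introduction}

Bottom-up holographic models describe hadrons, at large $N_c$, as modes of five-dimensional fields dual to QCD operators. The soft-wall (SW) model obtains linear Regge trajectories from a quadratic dilaton \cite{KKSS}. The GSW model of Rinaldi and Vento also deforms the metric, and describes mesons and glueballs with a common scale \cite{RV21}.

Mesons with exotic quantum numbers are a demanding test of these models. The one established isovector is the $\pi_1(1600)$, with $J^{PC}=1^{-+}$ and a pole mass of 1480--1680 MeV. The former $\pi_1(1400)$ is now attributed to the same pole \cite{Rodas,PDG}. The GSW analysis of hybrids \cite{RV24} puts the lightest $1^{-+}$ state at 2149 MeV, and neither of its two modifications changes this value. The hard-wall model gives 1476 MeV \cite{Kim} and the SW model gives 1.1--1.34 GeV \cite{BCG}. The recent Einstein--Proca--dilaton (EPD) model gives 1397 MeV, with a scale chosen for comparison with the $\pi_1(1400)$ \cite{EPD}.

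All these works introduce a Proca field with $M_5^2R^2=8$ for the hybrid current. It has long been known, however, that this current is the divergence of the quark energy-momentum tensor. This fact has been used in sum rules and in hard electroproduction \cite{BDY,Anikin}. It is also known that in AdS/CFT the divergence of a broken current has no field of its own: it is absorbed by the field dual to the current, which becomes massive \cite{GPZ,BMS}. Here we combine the two facts and show that they determine the exotic potential from the action of the ordinary mesons. To our knowledge the resulting mass and coupling relations are new.

Section~\ref{model} states the model and its assumptions. Section~\ref{light} derives the spectrum and the couplings, and Section~\ref{compare} compares them with other calculations. Section~\ref{beyond} treats a running anomalous dimension, and Section~\ref{pheno} turns to the data. Sections~\ref{heavy} and \ref{heavycompare} deal with heavy quarks.

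\section{Twist-two fields in the GSW background}
\label{model}

We take $N_c$ large and a quark and an antiquark of equal mass, and we omit flavor labels. Let ${\cal O}_J$ be the symmetric traceless twist-two operator built from $\bar q\gamma_\mu q$ and $J-1$ covariant derivatives, arranged so that it is conserved in the free massless theory. For $J=2$ the QCD equations of motion give \cite{BDY,Anikin}
\begin{equation}
T_{\mu\nu}=\frac i4\,\bar q\left(\gamma_\mu\overleftrightarrow D_\nu+\gamma_\nu\overleftrightarrow D_\mu\right)q,\qquad
\partial^\mu T_{\mu\nu}=g\,\bar q\gamma^\mu G_{\mu\nu}q\equiv{\cal H}_\nu ,
\label{div}
\end{equation}
where $\overleftrightarrow D=\overrightarrow D-\overleftarrow D$ and the sign depends on the convention for $g$. The spatial part of ${\cal H}_\nu$ combines the magnetic and electric $1^{-+}$ operators $W_i$ and $W_i'$ of Ref.~\cite{RV24}. Every state created by ${\cal H}_\nu$ is thus created by $T_{\mu\nu}$, which has dimension four. The usual rule of keeping the operator of lowest dimension then selects $T_{\mu\nu}$ over the dimension-five hybrid operators.

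The divergence of ${\cal O}_J$ contains the gluon field strength for every $J\geq2$ \cite{BM}. In the rest frame, the spin-$s$ component of ${\cal O}_J$ has $s$ spatial indices, so it has $P=(-1)^s$ and $C=(-1)^J$. The two highest components create
\begin{equation}
s=J:\quad 2^{++},\,3^{--},\,4^{++},\dots\qquad\qquad
s=J-1:\quad 1^{-+},\,2^{+-},\,3^{-+},\dots
\end{equation}
The second series is entirely exotic. We call its members hybrids, and those of the first series their parents.

The GSW metric is $ds^2=e^{2A}(dz^2+\eta_{\mu\nu}dx^\mu dx^\nu)$ with $A=-\ln z+\alpha k^2z^2/2$. We set $R=1$ and use the mostly plus signature. The parameters were fixed by scalar hadrons \cite{RV21,RV24}:
\begin{equation}
\alpha=0.55\pm0.04,\qquad k=370\ {\rm MeV}/\sqrt\alpha,\qquad 4k^2=0.996\ {\rm GeV}^2 .
\label{par}
\end{equation}
The field dual to ${\cal O}_J$ is a symmetric tensor $\varphi_{N_1\dots N_J}$. We rescale it by $e^{-2(J-1)A}$ as in Ref.~\cite{KKSS} and contract its indices with the flat metric. Its action is the Fronsdal kinetic term \cite{Fronsdal} plus a mass term,
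\begin{equation}
S=-\frac12\int d^4x\,dz\;w\left[\partial_M\varphi_{N\dots}\partial^M\varphi^{N\dots}-J\,\partial_M\varphi_{N\dots}\partial^N\varphi^{M\dots}+U\,\varphi_{N\dots}\varphi^{N\dots}\right]+\dots
\label{action}
\end{equation}
The omitted terms involve traces and auxiliary fields. These have four-dimensional spin at most $J-2$, so they cannot mix with the modes studied here.

The weight is $w=e^{(2J-1)A-\beta k^2z^2}$. The GSW prescription chooses $\beta$ to restore the SW kinetic term. This gives $\beta=1+(2J-1)\alpha/2$ and
\begin{equation}
w=z^{1-2J}e^{-\Phi},\qquad \Phi=k^2z^2 .
\end{equation}
For the mass term we use the AdS relation for an operator of dimension $\Delta=J+2+\gamma$,
\begin{equation}
U=\frac{m^2}{z^2},\qquad m^2=(\Delta-J-2)(\Delta+J-2)=\gamma(2J+\gamma),\qquad
\theta(z)\equiv\frac{d\ln m}{d\ln z}.
\label{U}
\end{equation}
Here $\gamma>0$ is the anomalous dimension, and $\theta$ measures its running.

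Equations (\ref{action})--(\ref{U}) define the model. The whole mass of a twist-two field is due to $\gamma$, which varies logarithmically in QCD, so our reference case is $\theta=0$. This is an assumption, and it departs from Ref.~\cite{RV24}, where mass terms carry the factor $e^{\alpha k^2z^2}$. For $\theta=0$ the GSW model enters only through the value of $k$. Section~\ref{beyond} examines other profiles, including the exponential one.

\section{The light exotic hybrids and their spectrum}
\label{light}

\subsection{Equations of motion}

In this subsection $\Phi$ and $m>0$ are arbitrary functions of $z$. The modes of spin $J$ and $J-1$ are
\begin{equation}
\varphi_{\mu_1\dots\mu_J}=h_{\mu_1\dots\mu_J}+\sum_{i=1}^J\partial_{\mu_i}a_{\mu_1\dots\hat\mu_i\dots\mu_J},\qquad
\varphi_{z\mu_1\dots\mu_{J-1}}=b_{\mu_1\dots\mu_{J-1}},
\label{dec}
\end{equation}
where $h$, $a$ and $b$ are transverse and traceless and the hat marks an omitted index.

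With $\Box=M^2$, the parent obeys $-(wh')'/w+Uh=M^2h$. In terms of $\psi=\sqrt w\,h$ this is
\begin{equation}
-\psi''+V_J\psi=M^2\psi,\qquad V_J=W^2+W'+U,\qquad W=\frac{w'}{2w}=\frac{1-2J}{2z}-\frac{\Phi'}2 .
\label{VJ}
\end{equation}

For $a$ and $b$, the first term in the bracket of Eq.~(\ref{action}) gives $J[(\partial_\mu\partial_\nu a)^2+(\partial_\mu a')^2+(\partial_\mu b)^2+b'^2]$. The second gives $-J[(\Box a)^2+2\,\partial_\mu a'\partial^\mu b+b'^2]$. Only integrations by parts in $x^\mu$ are needed. Adding the mass term,
\begin{equation}
S_{J-1}=-\frac J2\int d^4x\,dz\;w\left\{[\partial_\mu(b-a')]^2+U(\partial_\mu a)^2+Ub^2\right\}.
\label{SH}
\end{equation}
The kinetic and mass forms are both positive, so the hybrids are neither ghosts nor tachyons. For $U=0$ the action is invariant under $\delta a=\lambda$, $\delta b=\lambda'$, as it must be for a conserved current. The same structure describes the pion in AdS/QCD \cite{EKSS}.

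Let $\chi=w(b-a')$. For $M^2\ne0$, varying $a$ and $b$ gives
\begin{equation}
a=-\frac{\chi'}{wU},\qquad b=\frac{M^2\chi}{wU}.
\label{ab}
\end{equation}
Substituting these into the definition of $\chi$,
\begin{equation}
-wU\left(\frac{\chi'}{wU}\right)'+U\chi=M^2\chi .
\label{chi}
\end{equation}
A mode is canonically normalized when
\begin{equation}
1=J\int dz\,w\left[(b-a')^2+Ua^2\right]=J\int dz\,\frac{U\chi^2+\chi'^2}{wU}=JM^2\int dz\,\frac{\chi^2}{wU}.
\end{equation}
Hence $\psi_H=\sqrt J M\chi/\sqrt{wU}$ has unit norm. By Eq.~(\ref{chi}) it solves a Schr\"odinger equation with potential
\begin{equation}
V_H=\widetilde W^2-\widetilde W'+U,\qquad \widetilde W=\frac{(wU)'}{2wU}=W+u,\qquad u=\frac{\theta-1}{z}.
\end{equation}
It follows that $V_H-V_J=2Wu+u^2-2W'-u'$. Inserting $W$ and $u$, we obtain our central formula,
\begin{equation}
V_H-V_J=\Phi''+\frac{\Phi'}{z}-\frac{z\theta'+\theta\,(2J+z\Phi'-\theta)}{z^2}.
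\label{master}
\end{equation}
For $\theta=0$ the difference depends on the dilaton alone. Both the spin and the size of the anomalous dimension cancel.

For $J=2$ it is easy to embed these two sectors in a complete ghost-free local action. Write $\{X\}=X_{\mu\nu}X^{\mu\nu}-(X^\mu{}_\mu)^2$, let ${\cal L}_0$ be the linearized Einstein Lagrangian in four dimensions, and take unconstrained fields with
\begin{equation}
{\cal L}=w{\cal L}_0(\varphi)-\frac w2\left[\{\varphi'_{\mu\nu}-\partial_\mu b_\nu-\partial_\nu b_\mu\}+U\{\varphi_{\mu\nu}\}+2Ub_\mu b^\mu\right].
\end{equation}
Define $a_\mu$ by $[w(b_\mu-a_\mu')]'+wUa_\mu=0$ and set $\varphi_{\mu\nu}=h_{\mu\nu}+\partial_\mu a_\nu+\partial_\nu a_\mu$. The terms linear in $h$ cancel after integration by parts in $z$. What remains is a tower of Fierz--Pauli fields governed by $V_2$ and a tower of four-dimensional Proca fields governed by $V_H$. Other completions differ in the spin-zero sector, about which we make no claim.

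\subsection{Masses}

For $\Phi=k^2z^2$ and constant $\gamma$, Eqs.~(\ref{VJ}) and (\ref{master}) become
\begin{equation}
V_J=\frac{(J+\gamma)^2-1/4}{z^2}+k^4z^2+2(J-1)k^2,\qquad V_H=V_J+4k^2 .
\end{equation}
Both are radial oscillators, with the same eigenfunctions $\psi_n\propto z^{J+\gamma+1/2}e^{-k^2z^2/2}L_n^{J+\gamma}(k^2z^2)$. The masses are
\begin{equation}
M_{J,n}^2=4k^2\left(n+J+\frac\gamma2\right),\qquad M_{H,n}^2=4k^2\left(n+J+1+\frac\gamma2\right),\qquad n=0,1,\dots
\label{spec}
\end{equation}
Therefore, for every $J\ge2$, every $n$ and every $\gamma>0$, the exotic state of spin $J-1$ satisfies
\begin{equation}
M_{H,n}^2=M_{J,n}^2+4k^2=M_{J,n+1}^2 .
\label{gap}
\end{equation}
The vector current is conserved, so the $\rho$ has no $0^{+-}$ partner. The series starts with $1^{-+}$, which is the lightest exotic observed.

\subsection{Couplings}

The matrix element of ${\cal O}_J$ between the vacuum and a mode is proportional to the coefficient of $z^{2J+\gamma}$ in $\varphi_{\mu_1\dots\mu_J}$ as $z\to0$. The constant of proportionality is the same for all modes. Let $F_{J,n}$ and $F_{H,n}$ be these matrix elements for tensors of unit norm, and write $\psi_n\simeq C_nz^{J+\gamma+1/2}$.

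For the parent, $h\simeq C_nz^{2J+\gamma}$. For the hybrid, $\chi\simeq mC_nz^\gamma/(\sqrt JM)$. By Eqs.~(\ref{dec}) and (\ref{ab}), the coefficient of its unit tensor is, up to a phase, $\sqrt JMa\simeq-(\gamma/m)C_nz^{2J+\gamma}$. Hence
\begin{equation}
F_{H,n}^2=\frac{\gamma}{2J+\gamma}\,F_{J,n}^2 .
\label{F}
\end{equation}

This relation can be tested against perturbative QCD. For $J=2$ the unit tensor is $(p_\mu\epsilon_\nu+p_\nu\epsilon_\mu)/(\sqrt2M)$, so by Eq.~(\ref{div}) the hybrid couples to ${\cal H}_\nu$ with strength $MF_H/\sqrt2$. The two towers have the same spacing. At large $s=M^2$ their averaged spectral densities therefore obey $\rho_{\cal H}=(s/2)[\gamma/(4+\gamma)]\rho_2$.

The free quark loop gives $\rho_2=N_cs^2/(160\pi^2)$ \cite{KLS}. The one-loop anomalous dimension of the non-singlet quark momentum is $\gamma=4C_F\alpha_s/(3\pi)$. To lowest order, with $N_cC_F=4$,
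\begin{equation}
\rho_{\cal H}(s)=\frac s2\cdot\frac{C_F\alpha_s}{3\pi}\cdot\frac{N_cs^2}{160\pi^2}=\frac{\alpha_s\,s^3}{240\pi^3}.
\end{equation}
This is exactly the leading term of the $1^{-+}$ correlator in QCD \cite{ZJS}. In the Proca description a separate bulk coupling is adjusted to match it \cite{BCG}. The agreement checks the operator identification and the normalization. It does not test the infrared part of the model.

\section{Other calculations for light hybrids}
\label{compare}

Table~\ref{t1} shows Eq.~(\ref{spec}) for $\gamma\to0$, with Eq.~(\ref{par}) as the only input. The same formula places the $a_2$, $\rho_3$ and $a_4$ at 1411, 1728 and 1996 MeV. The measured masses are 1318, 1689 and 1967 MeV \cite{PDG}.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & Hard wall \cite{Kim} & SW \cite{BCG} & EPD \cite{EPD} & GSW \cite{RV24} & Eq.~(\ref{spec}) & Experiment \\ \hline
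$1^{-+}$, $n=0$ & 1476 & 1100--1340 & 1397 & 2149 & 1728 & $1661^{+15}_{-11}$ \\ \hline
$1^{-+}$, $n=1$ & 2610 & 1340--1640 & 1796 & 2647 & 1996 & $2014\pm26$ \\ \hline
$2^{+-}$, $n=0$ & -- & -- & -- & -- & 1996 & -- \\ \hline
$3^{-+}$, $n=0$ & -- & -- & -- & -- & 2231 & -- \\ \hline
\end{tabular}
\caption{Isovector exotic masses in MeV. The data are the Breit--Wigner average for the $\pi_1(1600)$ used in Ref.~\cite{RV24} and the unconfirmed $\pi_1(2015)$ \cite{E852}. References \cite{Kim,BCG,EPD} assigned their ground state to the $\pi_1(1400)$, and Ref.~\cite{RV24} assigned it to the $\pi_1(2015)$.}
\label{t1}
\end{table}

The difference from the Proca models lies in the infrared. For $J=2$ and $\gamma\to0$, the function $\sqrt{wU}\,a$ moves in the potential
\begin{equation}
\widetilde W^2+\widetilde W'=\frac{35}{4z^2}+k^4z^2+4k^2 .
\end{equation}
The first term is that of a Proca field with $M_5^2R^2=8$. The last term, which we have derived, is absent in Ref.~\cite{BCG} and is replaced by $8(e^{\alpha k^2z^2}-1)/z^2$ in Ref.~\cite{RV24}.

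A change of scale cannot imitate this term. The SW Proca spectrum $4k^2(n+2)$ makes the $\pi_1$ degenerate with the $a_2$ for any $k$. We find instead $M_{\pi_1}/M_{a_2}=\sqrt{3/2}=1.22$, and the experimental pole range corresponds to 1.12--1.27.

Our ground state also agrees with the sum rule value $1.71\pm0.22$ GeV \cite{ZJS}. It lies below the lattice value of about 2.0 GeV used in Ref.~\cite{RV24}, which refers to $m_\pi=396$ MeV \cite{Dudek}.

\section{Beyond a constant anomalous dimension}
\label{beyond}

\subsection{An upper bound on all levels}

Keep $\Phi=k^2z^2$. Suppose that $\theta$ is nondecreasing and that $0\le\theta\le2J+2k^2z^2$. The last fraction in Eq.~(\ref{master}) is then nonnegative, so $V_H\le V_J+4k^2$. The min-max principle gives
\begin{equation}
M_{H,n}^2\le M_{J,n}^2+4k^2\qquad\text{for all }n,
\end{equation}
whatever the size of $\gamma$.

A constant bulk mass in the GSW metric is the special case $\theta=\alpha k^2z^2$. Here
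\begin{equation}
V_H-V_J=k^2\left[4-2\alpha(J+1)-\alpha(2-\alpha)k^2z^2\right].
\end{equation}
For $J=2$ and $\alpha=0.55$ the gap is below $0.7k^2$, and the measured $a_2$ mass would imply $M_{\pi_1}<1383$ MeV. The data thus disfavor an exponentially growing mass term for the twist-two fields.

\subsection{Two-sided bounds on the ground state}

We now take the weak-coupling limit, $m\to0$ at fixed $\theta(z)$, and assume $0\le\theta\le1$. Let $\mu=wU$. Equations (\ref{ab}) and (\ref{chi}) reduce to $\chi'=-\mu a$ and $\mu a'=M^2\chi$. Hence $-(\mu a')'=M^2\mu a$, and the overall size of $\mu$ drops out. With $x=k^2z^2$ and $E=M^2/4k^2$,
\begin{equation}
La\equiv-x\frac{d^2a}{dx^2}+f\,\frac{da}{dx}=Ea,\qquad f=J-\theta+\frac{z\Phi'}2 .
\label{L}
\end{equation}
In the ground state, $\chi_0$ is positive and tends to a constant at $z=0$. So $a_0$ is positive and vanishes there like $z/\mu$.

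We use Barta's method \cite{Barta}. Let $\xi$ be a positive function that vanishes like a power at the origin and grows like a power at infinity. Integrate by parts twice. The boundary term $\mu(\xi a_0'-\xi'a_0)$ vanishes at both ends, so $\int dz\,\mu a_0\,(L\xi-E_0\xi)=0$. Therefore
\begin{equation}
\inf_x\frac{L\xi}{\xi}\le E_0\le\sup_x\frac{L\xi}{\xi}.
\label{barta}
\end{equation}

For $\Phi=x$ and $\xi=x^{J+1-t}$ we have $L\xi/\xi=(J+1-t)[1+(t-\theta)/x]$. Choose first $t=\sup\theta$ and then $t=\inf\theta$. Since the parent has $E=J$ in this limit,
\begin{equation}
4k^2(1-\sup\theta)\le M_{H,0}^2-M_{J,0}^2\le4k^2(1-\inf\theta).
\label{window}
\end{equation}
In particular, the lightest $1^{-+}$ state lies between the $a_2$ and its first radial excitation for every profile with $0\le\theta\le1$.

One-loop running, $m^2\propto\alpha_s(1/z)$ with three flavors, gives $\theta=9\alpha_s/4\pi$. If the coupling grows no faster than this and freezes below $0.55$, then $0\le\theta\le0.4$. We use this range to illustrate the dependence on the assumption $\theta=0$.

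\section{Phenomenology of the light exotics}
\label{pheno}

Equation (\ref{gap}) does not contain $\gamma$, so we can apply it directly to the measured parent masses. This assumes that the corrections missing from the model, such as the 7\% error in the $a_2$ mass and the strange quark mass, shift both squared masses equally. Section~\ref{heavy} checks this assumption for the $\pi_1$. The results are in Table~\ref{t2}.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Hybrid & Parent (mass) & Eq.~(\ref{gap}) & Lower limit & GSW \cite{RV24} & Candidate \\ \hline
$1^{-+}$, $I=1$ & $a_2$ (1318.2) & 1653 & 1528 & 2149 & $\pi_1(1600)$: $1661^{+15}_{-11}$ \\ \hline
$1^{-+}$, $I=1$, $n=1$ & $a_2$ (1706) & 1976 & -- & 2647 & $\pi_1(2015)$: $2014\pm26$ \\ \hline
$1^{-+}$, $I=0$, nonstrange & $f_2$ (1275.4) & 1619 & 1491 & 2149 & -- \\ \hline
$1^{-+}$, $s\bar s$ & $f_2'$ (1517.3) & 1816 & 1703 & 2449 & $\eta_1(1855)$: $1855^{+11}_{-9}$ \\ \hline
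$2^{+-}$, $I=1$ & $\rho_3$ (1688.8) & 1962 & 1857 & -- & -- \\ \hline
$3^{-+}$, $I=1$ & $a_4$ (1967) & 2206 & 2113 & -- & -- \\ \hline
\end{tabular}
\caption{Hybrid masses in MeV from the parent masses of Ref.~\cite{PDG}. The uncertainty in $\alpha$ changes our entries by less than 25 MeV. The lower limit is Eq.~(\ref{window}) with $\theta\le0.4$. The $\eta_1$ mass is from Ref.~\cite{BES}.}
\label{t2}
\end{table}

Equation (\ref{gap}) is within 40 MeV of all three candidates. The corresponding levels of Ref.~\cite{RV24} are about 490--630 MeV too high. We comment on the individual states.
\begin{itemize}
\item[$\pi_1$:] The whole interval 1528--1653 MeV lies inside the experimental pole range. The $\pi_1(2015)$, if confirmed, fits as the first radial excitation.
\item[$\eta_1$:] We assume that the $\eta_1(1855)$ is mostly $s\bar s$, which is not established. Our value is 2\% low, and running would lower it further. If the $J$ dependence of $\gamma$ is neglected, Eq.~(\ref{spec}) also makes this state degenerate with the $\phi_3(1850)$. A lighter isoscalar is required near 1.6 GeV.
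\item[$2^{+-}$:] This state and the $3^{-+}$ are predictions. They lie on the trajectory of the $\pi_1$, which for $\theta=0$ runs two units of spin below that of the parents.
\end{itemize}
The candidates are broad, and the model has zero widths. Agreement at the percent level should therefore not be read as the accuracy of the approach.

\section{The spectrum of the heavy exotics}
\label{heavy}

Reference~\cite{RV24} obtains heavy hybrids by adding a constant to the light masses. Equation (\ref{master}) lets us derive them from the tensor quarkonia instead. We take $J=2$, $\theta=0$ and the weak-coupling limit. Following the generalized soft wall of Afonin \cite{Afonin}, we choose the dilaton that gives the parents a linear radial trajectory with a free intercept:
\begin{equation}
V_2=\frac{15}{4z^2}+\kappa^4z^2+(4\sigma-6)\kappa^2,\qquad M_{2,n}^2=4\kappa^2(n+\sigma).
\end{equation}
The two lowest $2^{++}$ masses fix $\kappa$ and $\sigma$. In this section $x=\kappa^2z^2$, and a dot denotes $d/dx$.

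By Eq.~(\ref{VJ}), $\sqrt w$ is a zero-energy solution for $V_2$. We take the decaying one, as in the SW model:
\begin{equation}
\sqrt w\propto z^{5/2}e^{-x/2}\,\Psi(\sigma,3;x),
\end{equation}
where $\Psi$ is Tricomi's function. The quadratic dilaton is the case $\sigma=2$. The function $y=-x\dot\Psi/\Psi$ is positive, with $y(0)=2$ and $y(\infty)=\sigma$. The coefficient in Eq.~(\ref{L}) and Kummer's equation for $\Psi$ become
\begin{equation}
f=x+2y-2,\qquad x\dot y=y^2+(x-2)y-\sigma x .
\label{ric}
\end{equation}
We write the lowest hybrid mass as
\begin{equation}
M_H^2=M_{2,0}^2+4\kappa^2\varepsilon_0
\end{equation}
and bound $\varepsilon_0$ from both sides.

Choose a trial function with $x\dot\xi/\xi=y+\delta(x)$. For any constant $\varepsilon$, Eq.~(\ref{ric}) gives
\begin{equation}
\frac{L\xi}{\xi}=\sigma+\varepsilon+\frac{y-Y}{x},\qquad Y=\delta(\delta+1)+(\varepsilon-\delta)x+x\dot\delta .
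\end{equation}
By Eq.~(\ref{barta}), $Y\ge y$ implies $\varepsilon_0\le\varepsilon$, and $Y\le y$ implies $\varepsilon_0\ge\varepsilon$.

To compare $Y$ with $y$, define $D[Y]=Y^2+(x-2)Y-\sigma x-x\dot Y$. Then
\begin{equation}
x\frac{d}{dx}(Y-y)=(Y+y+x-2)(Y-y)-D[Y].
\end{equation}
Let $Y$ be positive and grow at most linearly. Suppose that $D[Y]\ge0$ everywhere and that $Y<y$ at some point. Then $Y-y$ stays negative, and its modulus grows at least like $e^x/x^2$. This is impossible because $y$ is bounded. Hence $D[Y]\ge0$ implies $Y\ge y$. In the same way, $D[Y]\le0$ implies $Y\le y$.

For the upper bound, take a constant $\delta\ge1$ and $\varepsilon\geq\delta$. Then $Y=P+Qx$ with $P=\delta(\delta+1)$ and $Q=\varepsilon-\delta$, and
\begin{equation}
D[Y]=Q(Q+1)x^2+(2PQ+P-3Q-\sigma)x+P(P-2).
\end{equation}
This is nonnegative for $x\ge0$, and so $\varepsilon_0\le\varepsilon$, whenever
\begin{equation}
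\sigma\le\sigma_+\equiv P(1+2Q)-3Q+2\sqrt{P(P-2)Q(Q+1)} .
\label{up}
\end{equation}

For the lower bound, take $\delta=1+\eta v$ with $v=x/(x+d)$, $d>0$ and $\eta=\varepsilon-1>0$. Since $0\le v<1$,
\begin{equation}
Y=2+\eta(4+d)v+\eta(\eta-1)v^2\le2+rv,\qquad r=\eta\,[4+d+\max(0,\eta-1)].
\end{equation}
Using $x=vd/(1-v)$ and $x\dot v=v(1-v)$,
\begin{equation}
D[2+rv]=\frac{v}{1-v}\left[-r(r+1)v^2+r(r+d)v+r-d(\sigma-2)\right].
\end{equation}
Maximizing the bracket over $v$ shows that this is nonpositive, and so $\varepsilon_0\ge\varepsilon$, whenever
\begin{equation}
\sigma\ge\sigma_-\equiv2+\frac rd\left[1+\frac{(r+d)^2}{4(r+1)}\right].
\label{low}
\end{equation}

Table~\ref{t3} lists trial values that satisfy both conditions. They enclose the eigenvalues of the model to within 30 MeV.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 & $M_{2,0},\ M_{2,1}$ & $4\kappa^2$ & $\sigma$ & Lower $(\varepsilon,d)$ & $\sigma_-$ & Upper $(\varepsilon,\delta)$ & $\sigma_+$ & $M(1^{-+})$ \\ \hline
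$c\bar c$ & 3.5562, 3.9225 & 2.739 & 4.62 & (1.36, 2) & 4.56 & (1.43, 1.30) & 4.70 & 4.046--4.070 \\ \hline
$b\bar b$ & 9.9122, 10.2687 & 7.194 & 13.66 & (2.12, 3) & 13.58 & (2.20, 1.75) & 13.74 & 10.653--10.681 \\ \hline
\end{tabular}
\caption{Bounds on the lightest heavy $1^{-+}$ states from Eqs.~(\ref{up}) and (\ref{low}). Masses are in GeV and $4\kappa^2$ is in GeV$^2$. The inputs are the $\chi_{c2}(1P)$, $\chi_{c2}(3930)$, $\chi_{b2}(1P)$ and $\chi_{b2}(2P)$ \cite{PDG}. The intervals do not include the uncertainty of the model.}
\label{t3}
\end{table}

The same method checks Section~\ref{pheno}. The two $a_2$ masses of Table~\ref{t2} give $4\kappa^2=1.173$ GeV$^2$ and $\sigma=1.482$. For $\sigma<2$ we have $D[2]=(2-\sigma)x\ge0$ and $D[\sigma]=\sigma(\sigma-2)<0$. Taking $\delta=\varepsilon$ constant gives $(\sqrt{1+4\sigma}-1)/2\le\varepsilon_0\le1$, that is,
\begin{equation}
1641\ {\rm MeV}\le M_{\pi_1}\le1706\ {\rm MeV}.
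\end{equation}
This background reproduces the $a_2$ exactly and makes no use of Eq.~(\ref{par}). The interval contains our earlier value of 1653 MeV.

\section{Other calculations for heavy hybrids}
\label{heavycompare}

No heavy state with exotic $J^{PC}$ has been established, so Table~\ref{t4} compares our results with theory only.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & Sum rules & Effective theory \cite{OS} & Lattice & GSW \cite{RV24} & This work \\ \hline
$c\bar c$ & 3.70 & 4.011 & 4.369 & 4.549 & 4.06 \\ \hline
$b\bar b$ & 9.79 & 10.690 & 10.83 & 10.849 & 10.67 \\ \hline
\end{tabular}
\caption{The lightest heavy $1^{-+}$ mass in GeV. The sum rule and charm lattice entries are those compiled in Ref.~\cite{RV24}. The bottom lattice entry is the lattice NRQCD value quoted in Ref.~\cite{Berwein}. That entry and the effective theory neglect spin splittings.}
\label{t4}
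\end{table}

In our calculation the distance from the $2^{++}$ state to its exotic partner grows from about 0.34 GeV for light quarks to 0.50 GeV for charm and 0.76 GeV for bottom. No parameter was adjusted to produce this growth. Both heavy masses are within 60 MeV of the effective theory of Ref.~\cite{OS}, which uses lattice hybrid potentials as input.

The direct lattice values are higher, and they are closer to those of Ref.~\cite{RV24}. A constant anomalous dimension is also less well motivated at distances beyond $1/m_Q$. We therefore regard the heavy sector as a consistency test and claim no gain in accuracy there.

\section{Conclusions}

The exotic hybrids $1^{-+},2^{+-},3^{-+},\dots$ need no bulk fields of their own. They are already contained in the massive fields dual to the twist-two operators, and Eq.~(\ref{master}) gives their potential for any dilaton and any profile of the anomalous dimension. For the quadratic dilaton and constant $\gamma$, each hybrid lies $4k^2$ above its parent in squared mass, and its coupling is fixed by Eq.~(\ref{F}).

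With the GSW scale unchanged, the lightest $1^{-+}$ state moves from 2149 MeV to 1728 MeV, or to 1653 MeV when the measured $a_2$ mass is used. The same relation accommodates the $\pi_1(2015)$ and the $\eta_1(1855)$. It can be tested by looking for an isovector $2^{+-}$ state near 1.96 GeV and a $3^{-+}$ state near 2.21 GeV.

These results are derived within a bottom-up model. Its main assumption is a slowly varying anomalous dimension, whose effect is bounded in Section~\ref{beyond}. The non-exotic and spin-zero channels of Ref.~\cite{RV24} require other operators or the lower-spin sectors of the action, and we have not treated them.

\end{document}
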